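\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=.9in]{geometry}

\title[Left reversible semigroups and w$^{\ast}$fpp]{Left reversible semigroups and the weak$^{\ast}$ fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[2][]{\lVert{#2}\rVert_{#1}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}

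\begin{document}

\begin{abstract}
We show that the weak$^{\ast}$ fixed point property of a dual Banach space does not imply the weak$^{\ast}$ fixed point property for left reversible semigroups. This answers a question of Lau and Mah. The example is the space of measures on the Cantor set, with a dual norm arbitrarily close to the usual one. In this space every commuting family of non-expansive maps of a weak$^{\ast}$ compact convex set has a common fixed point, but the free group on two generators acts on the probability measures by weak$^{\ast}$ continuous affine isometries without one. We also prove that there is no such affine example for a discrete left amenable semigroup, even if weak$^{\ast}$ continuity is dropped.
\end{abstract}
\maketitle

\section{Introduction}
A classical theorem of Bruck~\cite{Bruck} derives common fixed points from fixed points of single maps. If every non-expansive self-map of every weakly compact convex subset of a Banach space has a fixed point, then so does every commuting family of such maps. Under the assumption of normal structure, Lim~\cite{Lim74} obtained common fixed points for the much larger class of left reversible semigroups. This paper is concerned with the passage from single maps to semigroups for weak$^{\ast}$ compact sets.

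Let $E$ be a real or complex dual Banach space. Compact convex sets are understood to be non-empty. One says that $E$ has the {\em weak$^{\ast}$ fixed point property} if for each weak$^{\ast}$ compact convex $K\subset E$ each non-expansive (i.e.\ $1$-Lipschitz) map $T:K\to K$ has a fixed point. A semitopological semigroup is {\em left reversible} if any two of its non-empty closed right ideals meet. Examples are commutative semigroups, discrete left amenable semigroups and all groups. The space $E$ has the {\em weak$^{\ast}$ fixed point property for left reversible semigroups} if each separately continuous action of such a semigroup by non-expansive maps on such a set $K$ has a common fixed point.

Lau and Mah~\cite{LauMah} asked whether the first property implies the second, or at least its version for commutative semigroups. For this circle of problems see the survey~\cite{Lau}. The second property is known for $\ell^1$~\cite{Lim80}, for the trace class and the Fourier--Stieltjes algebras of compact groups~\cite{LauMah,Rand}, and under conditions of Opial type~\cite{CJ}. The two properties are equivalent for all Fourier--Stieltjes algebras, by Fendler, Lau and Leinert~\cite{FLL}, and for the duals of separable $C^{\ast}$-algebras, by Fendler and Leinert~\cite{FL}. A different problem, in which the maps are weak$^{\ast}$ continuous and the semigroup is amenable, is studied in~\cite{BW,Wis,Bor}.

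We shall prove that the two properties are not equivalent in general. The implication fails already for a free group of weak$^{\ast}$ continuous linear isometries, in a space where all commuting families do have common fixed points. On the other hand it holds for affine actions of discrete left amenable semigroups.

Both results start from the main idea of~\cite{FL}, which goes back to~\cite{FLL}. Suppose that $\varphi_0,\varphi_1,\dots$ are states with orthogonal supports and that $\varphi_n\to\varphi_0$ weakly$^{\ast}$. Their infinite convex combinations form a weak$^{\ast}$ compact simplex, and the shift $\varphi_n\mapsto\varphi_{n+1}$, which returns the limit vertex to the beginning of the sequence, is an isometry without fixed point. For amenable semigroups we build a simplex of this kind from the action. For the counterexample we have to destroy all these simplices while keeping a large group of isometries. We use a norm which recognises that $\varphi_0$ lies at the end of the sequence. We then show that a map without fixed point would give rise to mass converging to a pure state from outside its support, as in the simplex above, and that the new norm excludes this.

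Section~\ref{sec:amen} treats amenable semigroups. In Section~\ref{sec:tree} we define the norm and estimate it along bounded families of measures. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Amenable Semigroups}\label{sec:amen}
In this section $K$ is a weak$^{\ast}$ compact convex subset of a dual Banach space $E$. We write $\Fix\cS$ for the set of common fixed points of a set $\cS$ of self-maps of $K$. The first lemma is Bruck's retraction method in the weak$^{\ast}$ topology.

\begin{lemma}\label{lem:retract}
Let $\cS$ be a set of non-expansive self-maps of $K$. If every $\cS$-invariant weak$^{\ast}$ compact convex subset of $K$ meets $\Fix\cS$, then there is a non-expansive retraction of $K$ onto $\Fix\cS$. It can be chosen affine if the members of $\cS$ are affine.
\end{lemma}
\begin{proof}
We use \cite[Theorem 3]{Bruck}: if a semigroup $\mathcal{N}$ of self-maps of a compact Hausdorff space is compact for pointwise convergence, and every non-empty closed invariant set meets $\Fix\mathcal{N}$, then $\mathcal{N}$ contains a retraction onto $\Fix\mathcal{N}$.

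Let $\mathcal{N}$ consist of all non-expansive (respectively, affine non-expansive) self-maps of $K$ which fix each point of $\Fix\cS$. This convex semigroup contains $\cS$ and is compact for pointwise weak$^{\ast}$ convergence. Each orbit $\mathcal{N}y$ is weak$^{\ast}$ compact, convex and $\cS$-invariant, so it meets $\Fix\cS=\Fix\mathcal{N}$.
\end{proof}

The next proof uses the simplex of~\cite{FL}. Its vertices will converge only on a countable norming set, and the shift is replaced by an average of maps which push the vertices forward.

\begin{prop}\label{prop:chain}
Assume that $E$ has the weak$^{\ast}$ fixed point property. Let $\Lambda$ be a limit ordinal and let $\rho_\alpha:K\to K$, $\alpha<\Lambda$, be affine non-expansive maps with $\rho_\alpha\rho_\gamma=\rho_{\max(\alpha,\gamma)}$. Then the $\rho_\alpha$ have a common fixed point.
\end{prop}
\begin{proof}
Take an ultrafilter on $\Lambda$ containing all final segments. The pointwise weak$^{\ast}$ limit of the $\rho_\alpha$ along it is non-expansive, so it has a fixed point $\varphi_0$. Thus $\rho_\alpha\varphi_0\to\varphi_0$ weakly$^{\ast}$ along the ultrafilter. Let $\alpha_1<\Lambda$ be arbitrary. We show that $\rho_{\alpha_1}\varphi_0=\varphi_0$.

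We choose $\alpha_1<\alpha_2<\cdots$ inductively and put $\varphi_n=\rho_{\alpha_n}\varphi_0$. Once $\varphi_n$ is defined, let $F_n$ be a sequence in the unit ball of the predual which is norming for the span of $\varphi_0,\dots,\varphi_n$. Take $\alpha_{n+1}$ such that $\abs{(\varphi_{n+1}-\varphi_0)(f)}<1/n$ for the first $n$ members $f$ of each of $F_1,\dots,F_n$. With $F=\bigcup F_n$ we have $\varphi_n(f)\to\varphi_0(f)$ for $f\in F$, and $\norm{y}=\sup_{f\in F}\abs{y(f)}$ on the closed span of the $\varphi_n$. Let
$$C=\Big\{\sum_0^\infty c_i\varphi_i\;:\;c_i\geq0,\ \sum_0^\infty c_i=1\Big\}\subset K .$$
For the topology of pointwise convergence on $F$ this set is compact, being a continuous image of the probability measures on a convergent sequence with its limit. Hence the set $C'$ of those $y\in K$ which agree on $F$ with an element of $C$ is weak$^{\ast}$ compact and convex. That element $\pi y$ is unique, and $\pi:C'\to C$ is a non-expansive retraction, because $F$ is norming.

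Since $\rho_{\alpha_n}\varphi_i=\varphi_{\max(n,i)}$, the non-expansive map $T=\sum_1^\infty2^{-n}\rho_{\alpha_n}$ sends $\sum c_i\varphi_i$ to a convex combination $\sum c_i'\varphi_i$ with
$$c_0'+\dots+c_n'=(1-2^{-n})(c_0+\dots+c_n),\qquad n\geq0 .$$
The map $T\pi:C'\to C'$ has a fixed point $y$. Then $y\in C$ and $y=T^py$ for all $p$. So for $f\in F$
$$\abs{(y-\varphi_0)(f)}\leq(1-2^{-n})^p\diam K+\sup_{i>n}\abs{(\varphi_i-\varphi_0)(f)} .$$
Letting first $p$ and then $n$ tend to infinity we get $y=\varphi_0$. Therefore $\varphi_0=T\varphi_0=\sum_1^\infty2^{-n}\varphi_n$, and this point is fixed by $\rho_{\alpha_1}$.
\end{proof}

By Day~\cite{Day}, a discrete semigroup $\cS$ is left amenable if and only if for each finite $\sigma\subset\cS$ and each $n$ there is a finitely supported probability measure $p_{\sigma,n}$ on $\cS$ with $\norm[1]{\delta_s\ast p_{\sigma,n}-p_{\sigma,n}}<1/n$ for $s\in\sigma$. Commutative semigroups have this property.

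\begin{theorem}\label{thm:amen}
Assume that $E$ has the weak$^{\ast}$ fixed point property. Then every action of a discrete left amenable semigroup $\cS$ by affine non-expansive maps on a weak$^{\ast}$ compact convex set $K\subset E$ has a common fixed point.
\end{theorem}
\begin{proof}
We use induction on the cardinality of $\cS$. For countable $\cS=\{s_1,s_2,\dots\}$ we adapt Bruck's argument for a decreasing sequence of retracts~\cite{Bruck}. Fix $\lambda_n>0$ with $\sum\lambda_n=1$ and $\lambda_n^{-1}\sum_{k>n}\lambda_k\to0$. Since the action is affine, Day's condition yields finite convex combinations $A_n$ of the maps in $\cS$ such that $\norm{sA_ny-A_ny}\leq\lambda_n/n$ for all $y\in K$, whenever $s$ is one of $s_1,\dots,s_n$ or occurs in $A_1,\dots,A_{n-1}$. Let $x$ be a fixed point of $\sum\lambda_kA_k$ and let $d_n=\norm{x-A_nx}$. For $k<n$, comparison with $A_kA_nx$ gives $\norm{A_kx-A_nx}\leq d_n+\lambda_n/n$. Hence
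$$d_n\leq\sum_k\lambda_k\norm{A_kx-A_nx}\leq(1-\lambda_n)d_n+\lambda_n/n+\diam K\sum_{k>n}\lambda_k .$$
So $d_n\to0$. As $\norm{sx-x}\leq2d_n+\lambda_n/n$ for large $n$, the point $x$ is fixed by every $s\in\cS$.

Now let $\cS=\{s_\alpha:\alpha<\Lambda\}$, where $\Lambda$ is the cardinality of $\cS$ and is uncountable. Let $\cS_\alpha$ be the smallest subsemigroup which contains all $s_\gamma$, $\gamma\leq\alpha$, and contains with each finite set $\sigma$ the supports of all $p_{\sigma,n}$. These semigroups increase, are left amenable and have cardinality less than $\Lambda$. By the induction hypothesis and Lemma~\ref{lem:retract} there are affine non-expansive retractions $r_\alpha$ of $K$ onto $\Fix\cS_\alpha$.

Put $\rho_0=r_0$ and $\rho_\alpha=r_\alpha R_\alpha$, where $R_\alpha$ is the pointwise weak$^{\ast}$ limit of $(\rho_\gamma)_{\gamma<\alpha}$ along an ultrafilter on $\alpha$ containing all final segments. Inductively, $R_\alpha$ fixes the points of $\Fix\cS_\alpha$ and $R_\alpha\rho_\gamma=R_\alpha$ for $\gamma<\alpha$. So $\rho_\alpha$ is an affine non-expansive retraction onto $\Fix\cS_\alpha$ with $\rho_\alpha\rho_\gamma=\rho_\gamma\rho_\alpha=\rho_\alpha$. Proposition~\ref{prop:chain} gives a point in all the sets $\Fix\cS_\alpha$.
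\end{proof}

\section{Measures on the Boundary of a Tree}\label{sec:tree}
Let $\FF_2$ be the free group on $g,h$ and let $\Omega$ be the Cantor set of infinite reduced words, i.e.\ the boundary of its Cayley tree. For a non-empty finite reduced word $w$, the {\em cylinder} $Z(w)$ consists of the infinite words beginning with $w$. Its length is that of $w$. Two cylinders are either disjoint or nested. Let $\mathcal{H}$ consist of the cylinders and their complements. These are the boundaries of the half-trees obtained by deleting one edge, so $\FF_2$ permutes $\mathcal{H}$.

Let $M(\Omega)=C(\Omega)^{\ast}$, over either scalar field, with the total variation norm $\norm[1]{\cdot}$. We write $\mu[t]=\mu(\{t\})$, which is the value of $\mu$ at the support projection of the pure state $\delta_t$. Put
$$N(\mu)=\sup_{H\in\mathcal{H}}\abs{\mu(H)} .$$
This tree version of the Kolmogorov distance is a weak$^{\ast}$ lower semicontinuous norm, and $\abs{\mu[t]}\leq N(\mu)\leq\norm[1]{\mu}$. We fix $0<\eps\leq1/400$ and define
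\begin{equation}\label{eq:norm}
\norm{\mu}=\Phi\big(\norm[1]{\mu},N(\mu)\big),\qquad\Phi(p,q)=(p^2+\eps pq+\eps^2q^2)^{1/2}.
\end{equation}
The function $\Phi$ is a Euclidean norm on $\mathbb{R}^2$, strictly increasing in each variable on the positive quadrant. So \eqref{eq:norm} is a weak$^{\ast}$ lower semicontinuous norm with $\norm[1]{\mu}\leq\norm{\mu}\leq(1+\eps)\norm[1]{\mu}$. It is therefore dual to an equivalent norm on $C(\Omega)$. From now on $E$ denotes $M(\Omega)$ with this norm.

For non-negative numbers we have
\begin{equation}\label{eq:tangent}
\Phi(p,q)\leq\Phi(p',q')\quad\Longrightarrow\quad p+\lambda q\leq p'+\lambda q'\ \text{ for some }\lambda\in[\eps/2,2\eps].
\end{equation}
This is trivial if $p'=q'=0$. Otherwise the Cauchy--Schwarz inequality for $\Phi$ gives it with $\lambda=\eps(p'+2\eps q')/(2p'+\eps q')$.

\begin{remark}
Let $t_0\in\Omega$ and let $t_n$ have a common initial segment of length exactly $n$ with $t_0$. The states $\delta_{t_n}$ span a simplex as in~\cite{FL}. The measure $\delta_{t_0}+\delta_{t_1}-\delta_{t_2}-\delta_{t_3}$ has $N=1$, while its shift $\delta_{t_1}+\delta_{t_2}-\delta_{t_3}-\delta_{t_4}$ has $N=2$. So the shift is no longer non-expansive. The circle with its arcs could not replace $\Omega$ and $\mathcal{H}$. There the shift along a monotonically convergent sequence preserves the cyclic order and remains an isometry.
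\end{remark}

We fix a set $I$, an ultrafilter $\cU$ on $I$ and a function $k:I\to\NN$ tending to infinity along $\cU$. Limits over $i$ or $j$, and the words ``almost all'', refer to $\cU$. For single maps only $I=\NN$, $k(i)=i$ is needed.

Let $\bx=(x_j)_{j\in I}$ be a bounded family in $E$. We denote its weak$^{\ast}$ limit by the same letter $x$, and the weak$^{\ast}$ limit of the variations $\abs{x_j}$ by $\nu$. For $y\in E$ put
$$a(y)=\lim_j\norm[1]{y-x_j},\qquad b(y)=\lim_jN(y-x_j),\qquad D=\lim_ia(x_i),\qquad\eta=b(x).$$
The functions $a$ and $b$ are convex, and $b(y)\geq N(y-x)$. For $t\in\Omega$ put
$$v(t)=\lim_jx_j[t],\qquad e(t)=\nu[t]-\abs{v(t)} .$$
As a cylinder $U$ decreases to $\{t\}$,
\begin{equation}\label{eq:mass}
\lim_j\abs{x_j}(U\setminus\{t\})=\nu(U)-\abs{v(t)}\ \text{ decreases to }\ e(t).
\end{equation}
Thus $e(t)$ is the mass which converges to $\delta_t$ from outside its support. Since $0\leq e(t)\leq\nu[t]$, the set $\{e\geq\delta\}$ is finite for each $\delta>0$, and $e$ attains its maximum at some point $t_{\bx}$. We put
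$$m=e(t_{\bx}),\qquad\kappa=m-\abs{x[t_{\bx}]-v(t_{\bx})} .$$
The number $\kappa$ is the part of this mass which is lost by cancellation.

A family of cylinders $(Z_j)$ {\em shrinks to} $t$ if every cylinder containing $t$ contains almost all $Z_j$. It {\em avoids} $t$ if $t\notin Z_j$ for almost all $j$. By compactness every family of cylinders either is constant for almost all $j$ or shrinks to a point $t$. In the second case, for fixed $y\in E$, we have $\lim_j\abs{y}(Z_j)=0$ if the family avoids $t$, and $\lim_jy(Z_j)=y[t]$ if it does not. Let $\beta$ be the supremum of $\lim_j\abs{x_j(Z_j)}$ over all families which shrink to a point and avoid it.

We write $D(\by),\eta(\by),m(\by),\beta(\by),v_{\by}$ for the corresponding objects of a second family $\by$. The first two parts of the next lemma come from the stability of $L^1$, due to Krivine and Maurey~\cite{KM}, and from the classical fact that $L^1$ has negative type.

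\begin{lemma}\label{lem:a}
Let $\bx$ and $\by$ be bounded families.
\begin{itemize}
\item[(i)] The function $a$ is weak$^{\ast}$ lower semicontinuous on bounded sets.
\item[(ii)] $D+D(\by)+2\abs{v(t)-v_{\by}(t)}\leq2\lim_ia(y_i)$ for each $t\in\Omega$.
\item[(iii)] $a(x)\leq D-\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
The space $(M(\Omega),\norm[1]{\cdot})$ embeds real linearly and isometrically in a real $L^1$-space. For complex scalars use $\abs{z}=\frac14\int_0^{2\pi}\abs{\operatorname{Re}(e^{\mathrm{i}\theta}z)}\,d\theta$. Sending an integrable function $f$ to $(\omega,r)\mapsto1_{\{r<f(\omega)\}}-1_{\{r<0\}}$, we obtain a map $J$ from $M(\Omega)$ to a real $L^2$-space with $J0=0$ and $\norm[2]{J\mu-J\mu'}^2=\norm[1]{\mu-\mu'}$. If $\xi$ and $\zeta$ are the weak limits of $Jx_j$ and $Jy_i$, then
$$\lim_i\lim_j\norm[1]{y_i-x_j}=\lim_i\norm[1]{y_i}+\lim_j\norm[1]{x_j}-2\langle\zeta,\xi\rangle .$$
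In particular the two limits can be interchanged, also if they are taken along different ultrafilters. Given a sequence $z_n\to z$ weakly$^{\ast}$ and a free ultrafilter on $\NN$, it follows that $a(z)\leq\lim_j\lim_n\norm[1]{z_n-x_j}=\lim_na(z_n)$. Bounded sets are weak$^{\ast}$ metrisable, so (i) holds.

The formula also gives $2\lim_ia(y_i)-D-D(\by)=2\norm[2]{\xi-\zeta}^2\geq0$. Apply this to the restrictions of both families to $\Omega\setminus\{t\}$. Restriction does not change $D$ and $D(\by)$, and it lowers $\lim_ia(y_i)$ by $\abs{v(t)-v_{\by}(t)}$. This proves (ii).

For (iii) let $t=t_{\bx}$, let $U$ be a cylinder containing $t$, and let $z\in E$. Splitting $\Omega$ into $\Omega\setminus U$, $\{t\}$ and $U\setminus\{t\}$, we get from \eqref{eq:mass}
$$a(z)\geq\abs{z-x}(\Omega\setminus U)+\abs{z[t]-v(t)}+m-\abs{z}(U\setminus\{t\}).$$
As $U$ decreases to $\{t\}$ this yields
$$a(z)\geq\norm[1]{z-x}-\abs{z[t]-x[t]}+\abs{z[t]-v(t)}+m\geq\norm[1]{z-x}+\kappa .$$
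Put $z=x_i$ and take the limit over $i$.
\end{proof}

\begin{lemma}\label{lem:b}
For every bounded family we have $\kappa\geq0$, $\beta\leq m$ and $m-\kappa\leq\eta\leq m$. Moreover
$$\lim_ib(x_i)\leq m,\qquad\lim_ib\Big(\frac{x+x_i}{2}\Big)\leq\max\Big(\frac m2,\beta\Big).$$
\end{lemma}
\begin{proof}
Let $(Z_j)$ shrink to $t$. If it avoids $t$, then $\lim_j\abs{x_j(Z_j)}\leq e(t)$ by \eqref{eq:mass}. Hence $\beta\leq m$. If it does not avoid $t$, let $\xi=\lim_jx_j(Z_j)$. For a cylinder $U\ni t$ we split $U\setminus\{t\}$ into $Z_j\setminus\{t\}$ and $U\setminus Z_j$, and find $\abs{\xi-v(t)}+\abs{x(U)-\xi}\leq\nu(U)-\abs{v(t)}$. Therefore
$$\abs{\xi-v(t)}+\abs{x[t]-\xi}\leq e(t).$$
With $c(t)=\frac12(v(t)+x[t])$ this gives $\abs{\xi-c(t)}\leq e(t)/2$. Since we may take for $Z_j$ the cylinder of length $k(j)$ containing $t$, it also gives $\abs{x[t]-v(t)}\leq e(t)$ for every $t$. So $\kappa\geq0$.

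For $y\in E$ choose sets in $\mathcal{H}$ at which $N(y-x_j)$ is attained up to $1/k(j)$. Replacing complements of cylinders by the cylinders changes the limit by at most $\abs{(y-x)(\Omega)}$. The three possible behaviours of the resulting family lead to
\begin{equation}\label{eq:b}
b(y)\leq\abs{(y-x)(\Omega)}+\max\Big\{N(y-x),\ \beta,\ \sup_t\Big(\abs{y[t]-c(t)}+\frac{e(t)}2\Big)\Big\}.
\end{equation}
For $y=x$ we obtain $\eta\leq m$. Also $\eta\geq\lim_j\abs{(x-x_j)[t_{\bx}]}=m-\kappa$.

Next we observe that
\begin{equation}\label{eq:atoms}
\lim_i\,\sup_t\big(\abs{x_i[t]-v(t)}+e(t)\big)\leq m .
\end{equation}
Indeed, let $\delta>0$. On the finite set $\{e\geq\delta\}$ the first summand tends to zero. Outside this set the sum is at most $N(x_i-x)+2\delta$, which tends to $\eta+2\delta\leq m+2\delta$.

Finally let $r\in\{\frac12,1\}$ and $u_i=(1-r)x+rx_i$. Then $(u_i-x)(\Omega)\to0$ and $N(u_i-x)\to r\eta\leq rm$. From $u_i[t]-c(t)=r(x_i[t]-v(t))+(\frac12-r)(x[t]-v(t))$ we get
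$$\abs{u_i[t]-c(t)}+\frac{e(t)}2\leq r\big(\abs{x_i[t]-v(t)}+e(t)\big).$$
Now \eqref{eq:b} and \eqref{eq:atoms} show that $\lim_ib(u_i)\leq\max(rm,\beta)$.
\end{proof}

The last estimate is a gain only if $\beta<m$. The following orthogonality of distant members of a family will allow us to reduce $\beta$.

\begin{lemma}\label{lem:orth}
For every bounded family $\bx$ there are sets $I_i\in\cU$, $i\in I$, with the following property. If $j(i)\in I_i$ for all $i$, and if $(Z_i)$ shrinks to a point $t$ and avoids it, then
$$\lim_i\,\min\big(\abs{x_i(Z_i)},\abs{x_{j(i)}(Z_i)}\big)=0 .$$
\end{lemma}
\begin{proof}
Enumerate the atoms of $\nu$. Choose $\ell_i\geq k(i)$ such that $\abs{x_i}(U\setminus\{s\})<1/k(i)$ whenever $s$ is among the first $k(i)$ atoms and $U$ is the cylinder of length $\ell_i$ containing $s$. Let $I_i$ be the set of those $j$ for which $\abs{x_j}(Z)\leq\nu(Z)+1/k(i)$ for all the finitely many cylinders $Z$ of length at most $\ell_i$.

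If $\nu[t]=0$, then $x_i(Z_i)\to0$ by \eqref{eq:mass}. Otherwise, for almost all $i$, the point $t$ is among the first $k(i)$ atoms and $t\notin Z_i$. Let $U_i$ be the cylinder of length $\ell_i$ containing $t$. If $Z_i\subset U_i$ for almost all $i$, then $\abs{x_i(Z_i)}<1/k(i)$ for almost all $i$. If not, then $Z_i\cap U_i=\emptyset$ for almost all $i$. In this case let $Z_i'$ be the smallest cylinder of length at most $\ell_i$ containing $Z_i$. The family $(Z_i')$ still shrinks to $t$ and avoids it. Hence $\abs{x_{j(i)}(Z_i)}\leq\nu(Z_i')+1/k(i)\to0$.
\end{proof}

\section{Fixed Points of Maps and of Groups}\label{sec:main}
In this section $K$ is a weak$^{\ast}$ compact convex subset of the space $E$ of Section~\ref{sec:tree}. We isolate the property of approximate fixed points which we need.

\begin{definition}\label{def:adm}
A non-empty class $\cA$ of families in $K$ is {\em admissible} if for each $\bx\in\cA$ there are sets $I_i'\in\cU$, $i\in I$, such that for all choices of $j(i)\in I_i'$ and $u_i\in K$ some $\by\in\cA$ satisfies
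\begin{itemize}
\item[(a)] $\lim_j\norm{y_i-x_j}\leq\lim_j\norm{u_i-x_j}$ for every $i$,
\item[(b)] $\lim_i\norm{y_i-x_i}\leq\lim_i\norm{u_i-x_i}$ and $\lim_i\norm{y_i-x_{j(i)}}\leq\lim_i\norm{u_i-x_{j(i)}}$.
\end{itemize}
\end{definition}

We shall modify a family in two ways. The first moves its members halfway towards their limit. The second takes metric midpoints of distant members, a device due to Maurey~\cite{Maurey}. As before, symbols without an argument refer to $\bx$.

\begin{lemma}\label{lem:steps}
Let $\cA$ be admissible and $\bx\in\cA$.
\begin{itemize}
\item[(i)] There are $\by\in\cA$ and $M\geq m$ such that $N(y-x)\leq M$, $\eta(\by)\leq2M$ and
$$D(\by)\leq D-\frac\kappa2-\eps\Big(M-\max\Big(\frac m2,\beta\Big)\Big).$$
\item[(ii)] There is $\bw\in\cA$ such that $N(w-x)\leq3m/2$, $\beta(\bw)\leq m/2$ and $D(\bw)\leq D+4\eps\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Let first $(u_i)$ be arbitrary and let $\by$ be as in Definition~\ref{def:adm}. Denote the limits of $a(y_i)$, $b(y_i)$, $a(u_i)$, $b(u_i)$ by $A,B,A',B'$. Condition (a) gives $\Phi(A,B)\leq\Phi(A',B')$. By \eqref{eq:tangent}, $A+\lambda B\leq A'+\lambda B'$ with $\eps\leq2\lambda\leq4\eps$. Put
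$$\Delta=\abs{v(t_{\bx})-v_{\by}(t_{\bx})},\qquad M=B+\kappa+\Delta .$$
We have
$$B\geq\lim_iN(y_i-x)\geq\abs{v_{\by}(t_{\bx})-x[t_{\bx}]}\geq m-\kappa-\Delta .$$
Thus $M\geq m$. The first of these inequalities also shows that $N(y-x)\leq B\leq M$ and $\eta(\by)\leq2B\leq2M$. By Lemma~\ref{lem:a}(ii), and since $\lambda\leq1$,
\begin{equation}\label{eq:D}
D(\by)\leq2A-D-2\Delta\leq2A'-D+2\lambda\kappa-2\lambda(M-B').
\end{equation}

For (i) take $u_i=\frac12(x+x_i)$. Then $A'\leq D-\kappa/2$ by Lemma~\ref{lem:a}(iii), and $B'\leq\max(m/2,\beta)\leq M$ by Lemma~\ref{lem:b}. As $\eps\leq2\lambda\leq1/2$, the assertion follows from \eqref{eq:D}.

For (ii) choose $j(i)\in I_i\cap I_i'$, with $I_i$ from Lemma~\ref{lem:orth}, such that
$$a(x_{j(i)})\leq D+\frac1{k(i)},\qquad b(x_{j(i)})\leq m+\frac1{k(i)},\qquad N(x_i-x_{j(i)})\leq b(x_i)+\frac1{k(i)} .$$
Each of these conditions holds for almost all choices, the second one by Lemma~\ref{lem:b}. Take $u_i=\frac12(x_i+x_{j(i)})$ and call the resulting family $\bw$. By convexity $A'\leq D$ and $B'\leq m\leq M$. So \eqref{eq:D} gives $D(\bw)\leq D+4\eps\kappa$.

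Let $P,Q,R\in\mathbb{R}^2$ be the limits of $(\norm[1]{\mu_i},N(\mu_i))$ for $\mu_i=w_i-x_i$, $\mu_i=w_i-x_{j(i)}$ and $\mu_i=x_i-x_{j(i)}$ respectively. Then $R\leq P+Q$ coordinatewise, and $\Phi(P),\Phi(Q)\leq\Phi(R)/2$ by (b). Since $\Phi$ is strictly increasing and Euclidean, this forces $P=Q=R/2$. The second coordinate of $R$ is at most $m$. Hence
$$\lim_iN(w_i-x_i)=\lim_iN(w_i-x_{j(i)})\leq m/2 .$$
Together with Lemma~\ref{lem:orth} this yields $\beta(\bw)\leq m/2$. Finally $N(w-x)\leq m/2+\eta\leq3m/2$.
\end{proof}

\begin{prop}\label{prop:descent}
If $\cA$ is admissible, then there is $z\in K$ with $\inf_{\bx\in\cA}\lim_iN(x_i-z)=0$.
\end{prop}
\begin{proof}
Put $\Psi(\bx)=D(\bx)+\frac\eps{10}\eta(\bx)$. We claim that for each $\bx\in\cA$ there is $\by\in\cA$ with
\begin{equation}\label{eq:descent}
\frac\eps{250}\big(\eta+N(y-x)\big)\leq\Psi(\bx)-\Psi(\by).
\end{equation}

Suppose first that $\kappa\geq m/200$, and take $\by$ and $M$ from Lemma~\ref{lem:steps}(i). Since $\kappa/2\geq\eps m$ and $\beta\leq m$, we have $D(\by)\leq D-\eps M$. So $\Psi(\bx)-\Psi(\by)\geq\frac45\eps M$, while $\eta+N(y-x)\leq2M$. This gives \eqref{eq:descent}.

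Now suppose that $\kappa<m/200$, and take $\bw$ from Lemma~\ref{lem:steps}(ii). Then $D(\bw)\leq D+\eps m/50$. If $m(\bw)\leq2m/3$, Lemma~\ref{lem:b} gives $\eta(\bw)\leq2m/3$ and $\eta\geq199m/200$. Therefore
$$\Psi(\bx)-\Psi(\bw)\geq\eps m\Big(\frac{199}{2000}-\frac1{15}-\frac1{50}\Big)\geq\frac{\eps m}{100}.$$
As $\eta+N(w-x)\leq5m/2$, the claim holds with $\by=\bw$.

If instead $m(\bw)>2m/3$, then $\beta(\bw)\leq\frac34m(\bw)$. We apply Lemma~\ref{lem:steps}(i) to $\bw$ and obtain $\by$ and $M\geq m(\bw)$ with $D(\by)\leq D(\bw)-\eps M/4$. Since $m\leq3M/2$ and $\eta(\by)\leq2M$,
$$\Psi(\bx)-\Psi(\by)\geq\eps M\Big(\frac14-\frac3{100}-\frac15\Big)=\frac{\eps M}{50}.$$
Here $\eta+N(y-x)\leq m+3m/2+M\leq5M$. So the claim holds in all cases.

By iteration we get families $\bx^n\in\cA$, with weak$^{\ast}$ limits $x^n\in K$, such that
$$\sum_n\big(\eta(\bx^n)+N(x^{n+1}-x^n)\big)<\infty ,$$
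because $\Psi\geq0$. Let $z\in K$ be a weak$^{\ast}$ cluster point of $(x^n)$. Lower semicontinuity of $N$ gives $N(x^n-z)\leq\sum_{p\geq n}N(x^{p+1}-x^p)$. Hence $\lim_iN(x_i^n-z)\leq\eta(\bx^n)+N(x^n-z)\to0$.
\end{proof}

The next lemma follows the minimal set argument of Goebel~\cite{Goebel} and Karlovitz~\cite{Kar}.

\begin{lemma}\label{lem:minimal}
Let $\cS$ be a set of non-expansive self-maps of $K$ which leaves no smaller weak$^{\ast}$ compact convex set invariant. Let $\bx$ be a family in $K$ and $z\in K$. If $\lim_jN(x_j-z)=0$ and $\lim_j\norm{sx_j-x_j}=0$ for all $s\in\cS$, then $K=\{z\}$.
\end{lemma}
\begin{proof}
The convex function $\tau(y)=\lim_j\norm{y-x_j}=\Phi(a(y),N(y-z))$ is weak$^{\ast}$ lower semicontinuous on $K$, by Lemma~\ref{lem:a}(i). It satisfies $\tau(sy)\leq\tau(y)$ for $s\in\cS$. By minimality the set where it attains its minimum is $K$, so $\tau$ is constant. For $y\in K$ put $P=(a(z),0)$ and $Q=(a(y),N(y-z))$. Then
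$$\Phi(P)=\Phi(Q)=\tau\Big(\frac{y+z}2\Big)\leq\Phi\Big(\frac{P+Q}2\Big).$$
Hence $P=Q$. So $N(y-z)=0$ and $y=z$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\eps\leq1/400$ and let $E$ be the real or complex space $M(\Omega)$ with the dual norm \eqref{eq:norm}.
\begin{itemize}
\item[(i)] $E$ has the weak$^{\ast}$ fixed point property.
\item[(ii)] Every commuting family of non-expansive self-maps of a weak$^{\ast}$ compact convex subset of $E$ has a common fixed point.
\item[(iii)] The group $\FF_2$ acts on $E$ by weak$^{\ast}$ continuous linear isometries. It leaves the weak$^{\ast}$ compact convex set of probability measures invariant and has no fixed point there.
\end{itemize}
In particular $E$ does not have the weak$^{\ast}$ fixed point property for left reversible semigroups.
\end{theorem}
\begin{proof}
For (i) let $T:K\to K$ be non-expansive. By Zorn's lemma we may assume that $K$ is a minimal invariant weak$^{\ast}$ compact convex set. For $u\in K$ and $0<r\leq1$ the contraction principle gives $y\in K$ with $y=ru+(1-r)Ty$. This point satisfies
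\begin{equation}\label{eq:res}
\norm{Ty-y}\leq r\diam K,\qquad\norm{y-q}\leq\norm{u-q}+\frac1r\norm{Tq-q}\quad(q\in K).
\end{equation}
The second inequality follows from $\norm{y-q}\leq r\norm{u-q}+(1-r)(\norm{y-q}+\norm{Tq-q})$.

Take $I=\NN$, $k(i)=i$ and a free ultrafilter $\cU$. Let $\cA$ be the class of families in $K$ with $\lim_i\norm{Tx_i-x_i}=0$. It is non-empty by \eqref{eq:res}. For $\bx\in\cA$ put
$$I_i'=\{j:\norm{Tx_j-x_j}\leq1/i\},\qquad r_i=\min\big(1,(\norm{Tx_i-x_i}+1/i)^{1/2}\big).$$
Given $j(i)\in I_i'$ and $u_i\in K$, let $y_i$ be the point associated with $u_i$ and $r_i$. Since $\lim_ir_i=0$, we have $\by\in\cA$. Taking $q=x_j$ in \eqref{eq:res} gives condition (a). For $q=x_i$ and $q=x_{j(i)}$ we have $\norm{Tq-q}\leq r_i^2$ for almost all $i$, which gives (b). So $\cA$ is admissible. By Proposition~\ref{prop:descent} there are $z\in K$ and $z_i\in K$ with $\norm{Tz_i-z_i}<1/i$ and $N(z_i-z)<1/i$. Lemma~\ref{lem:minimal} shows that $K=\{z\}$.

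For (ii) let $\cS$ be a commuting family, and assume again that $K$ is minimal. For each finite $\sigma\subset\cS$ there is a non-expansive retraction $R_\sigma$ of $K$ onto $\Fix\sigma$. Indeed, $R_\emptyset$ is the identity. If $R_\sigma$ is given and $s\in\cS$, then $s$ leaves $\Fix\sigma$ invariant, so the fixed point set of the single map $sR_\sigma$ is $\Fix(\sigma\cup\{s\})$. By (i) and Lemma~\ref{lem:retract} this is a non-expansive retract.

Let $I$ be the directed set of pairs $i=(\sigma,n)$ with $\sigma\subset\cS$ finite and $n\in\NN$. Put $k(i)=n$ and let $\cU$ contain all final segments of $I$. Let $\cA$ be the non-empty class of families in $K$ such that each $s\in\cS$ fixes almost all $x_i$. For $\bx\in\cA$ and $i=(\sigma,n)$ put
$$\sigma_i=\{s\in\sigma:sx_i=x_i\},\qquad I_i'=\{j:x_j\in\Fix\sigma\}.$$
Given $u_i\in K$, let $y_i=R_{\sigma_i}u_i$. Each $s$ lies in almost all $\sigma_i$, so $\by\in\cA$. Since $R_{\sigma_i}$ fixes $x_i$ and all $x_j$ with $j\in I_i'$, conditions (a) and (b) hold. Proposition~\ref{prop:descent} now gives $z\in K$ and, for each $i=(\sigma,n)$, a point $z_i\in\Fix\sigma$ with $N(z_i-z)<1/n$. By Lemma~\ref{lem:minimal} we have $K=\{z\}$.

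For (iii) recall that $\FF_2$ acts on $\Omega$ by homeomorphisms which permute $\mathcal{H}$. The induced maps of $M(\Omega)$ are weak$^{\ast}$ continuous and preserve both $\norm[1]{\cdot}$ and $N$. Suppose that $\mu$ is an invariant probability measure. From $g^{-1}Z(g)=\Omega\setminus Z(g^{-1})$ we get $\mu(Z(g))+\mu(Z(g^{-1}))=1$, and the same holds for $h$. This is impossible, since the four cylinders are disjoint. The last assertion follows because the discrete group $\FF_2$ is left reversible.
\end{proof}

\begin{remark}
Part (i) could not have been obtained from normal structure, for this or any other $\FF_2$-invariant equivalent dual norm. A minimal invariant weak$^{\ast}$ compact convex set of probability measures has more than one point. As in Brodski\u{\i} and Milman~\cite{BM} its Chebyshev centre is invariant, so all its points are diametral.
\end{remark}

\begin{remark}
For affine maps Theorems~\ref{thm:amen} and~\ref{thm:main} answer both parts of the question of Lau and Mah: positively for commutative semigroups and negatively for left reversible ones. We have not decided whether, in an arbitrary dual space with the weak$^{\ast}$ fixed point property, an uncountable commuting family of non-affine non-expansive maps must have a common fixed point.
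\end{remark}

\end{document}
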